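\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\rems}{\noindent\textbf{Remarks. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}

\title{Fluctuations of the random on-line nearest-neighbour graph for all dimensions and weight exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

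\begin{document}
\maketitle

\begin{abstract}
The on-line nearest-neighbour graph (ONG) links each term of a sequence of points in $\R^d$ to the closest earlier term. We determine the fluctuations of the sum of the $\alpha$th powers of its edge lengths, for $n$ independent random points in a convex body, for every $d$ and every $\alpha>0$. For $\alpha\le d/2$ we identify the limiting variance and prove a central limit theorem, confirming two conjectures of Wade. The rate of convergence that we obtain is the Lyapunov ratio of the weights $k^{-\alpha/d}$, and it is best possible for all but at most countably many $\alpha$. For $\alpha>d/2$ we show that the limit is never Gaussian, and we find the order of decay of both of its tails.
\end{abstract}

\noindent{\em Key words and phrases:} On-line nearest-neighbour graph; central limit theorem; Berry--Esseen bound; non-Gaussian limit; martingale; Stein's method.

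\medskip
\noindent{\em AMS 2020 Mathematics Subject Classification:} Primary: 60D05, 60F05; Secondary: 60F10, 60G42.

\section{Introduction}

For many graphs built on random points by a rule of proximity, the total length is a sum of comparable, weakly dependent terms, and is asymptotically normal; see for example \cite{AB,PY}. The {\em on-line nearest-neighbour graph} (ONG) is different. Its vertices arrive one at a time, and each is attached to the closest vertex already present. In $\R^d$ the $k$th edge has length of order $k^{-1/d}$, so edges of all scales occur together. The construction appears in Steele \cite{St}, and was proposed in \cite{BBBCR} as a model of a growing network. When each edge is weighted by the $\alpha$th power of its length, a few early edges compete with many late ones, and the balance changes at $\alpha=d/2$.

For $n$ uniform points in the unit cube, Penrose \cite{Pen} proved a central limit theorem (CLT) for the total weight when $\alpha<d/4$. Penrose and Wade \cite{PW} proved convergence without scaling when $\alpha>d$. For $d=1$ and $\alpha>1/2$ they characterized the limit of the centred weight by fixed-point equations. Wade \cite{Wa} showed that the centred weight converges in $L^2$ whenever $\alpha>d/2$, and gave upper bounds on the variance for $\alpha\le d/2$. He conjectured that the rescaled variance converges and a CLT holds for $d/4\le\alpha<d/2$, and that a CLT with scaling $\sqrt{\log n}$ holds for $\alpha=d/2$ (Conjectures 2.1 and 2.2 of \cite{Wa}). He also suggested that the limit is non-Gaussian for $d/2<\alpha\le d$ and $d\ge2$.

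For a {\em Poisson} number of points, quantitative CLTs were given by Lachi\`eze-Rey, Peccati and Yang \cite{LPY}. Trauthwein \cite{Tr} then proved the Poisson CLT, with rates, on the whole range $\alpha\le d/2$, and found the order of the variance. To our knowledge, three questions have remained open: the CLT for a fixed number of points when $d/4\le\alpha\le d/2$, the existence of the limiting variance in that range, and the non-normality of the limit when $d/2<\alpha\le d$ and $d\ge2$.

In the present paper we settle all three, for a general class of densities. Thus the total weight is asymptotically normal if and only if $\alpha\le d/2$. We also improve the rates of \cite{Tr} throughout $d/4\le\alpha\le d/2$, and we prove lower bounds on the rate for a fixed number of points.

Martingales in the order of arrival were used for the ONG in \cite{Wa}, and conditioning on the past is also central in \cite{Tr}. Our starting point is an exact formula for the martingale differences as integrals of indicators of empty balls. For the CLT we treat the early arrivals by Lindeberg's method with Gaussian smoothing, as in Bolthausen \cite{Bo}. We treat the late arrivals by Stein's method, using the resampling idea of Chatterjee \cite{Ch} and a monotonicity argument of Shao and Zhang \cite{SZ}. Our lower bound on fluctuations comes from a local modification, in the spirit of \cite{AB}, which here changes only the order of arrival.

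\section{Definitions and main results}

\subsection{The on-line nearest-neighbour graph}

Let $d\ge1$, and let $K\subset\R^d$ be compact and convex, with volume $|K|>0$. Let $\mu$ be a probability measure on $K$ whose density $f$ is bounded away from $0$ and $\infty$ on $K$. Let $U_1,U_2,\ldots$ be independent with law $\mu$. For $k\ge2$, the edge of the ONG from $U_k$ has length $Z_k:=\min_{j<k}|U_k-U_j|$. For $\alpha>0$ set
\[
\OO_n:=\sum_{k=2}^nZ_k^\alpha,\qquad \tO_n:=\OO_n-E\OO_n,\qquad s_n^2:=\Var\,\OO_n,\qquad \beta:=\alpha/d .
\]
The Poisson version is $\OO_{N_t}$, where $N_t$ is an independent Poisson variable with mean $t$.

Throughout, $\NN$ is a standard normal variable independent of everything else, and $\dd$ stands for either the Kolmogorov or the Wasserstein distance. That is, $\dd(X,Y)=\sup_h|Eh(X)-Eh(Y)|$, where the {\em test functions} $h$ are, respectively, the indicators $\1_{(-\infty,z]}$ or the $1$-Lipschitz functions. Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $K$, $f$, $\alpha$, and on $p$ in bounds on $L^p$ norms $\|\cdot\|_p$. We write $a\asymp b$ for $cb\le a\le Cb$.

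We next define the limiting constants. Let $v_d$ be the volume of the unit ball, and let $\varrho(y)$ be the distance from $y\in\R^d$ to a Poisson process of unit intensity on $\R^d$. For $0\le u<1$ put
\begin{equation}\label{zeta}
\zeta_u:=\varrho(0)^\alpha-\int_{\R^d}\int_{|y|}^\infty\1\{r\le\varrho(y)\}\,\frac{1-e^{-(u^{-1}-1)v_dr^d}}{v_dr^d}\,\alpha r^{\alpha-1}\,\ud r\,\ud y ,
\end{equation}
where the exponential is read as $0$ if $u=0$. Put $\theta:=v_d^{-\beta}\Gamma(1+\beta)\int_Kf^{1-\beta}$. Finally, for $\alpha\le d/2$ and $n\ge2$, set
\[
L_n:=\frac{\sum_{k\le n}k^{-3\beta}}{\big(\sum_{k\le n}k^{-2\beta}\big)^{3/2}}\asymp
\begin{cases}
n^{-1/2}&(0<\alpha<d/3),\\
n^{-1/2}\log n&(\alpha=d/3),\\
n^{3\beta-3/2}&(d/3<\alpha<d/2),\\
(\log n)^{-3/2}&(\alpha=d/2).
\end{cases}
\]

\subsection{Limit theorems}

\begin{theorem}\label{clt}
\begin{itemize}
\item[(i)] Suppose $0<\alpha<d/2$. Then $n^{2\beta-1}s_n^2\to V_\alpha$ and $t^{2\beta-1}\Var\,\OO_{N_t}\to V_\alpha+\theta^2$, where
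\[
V_\alpha:=\int_Kf^{1-2\beta}\int_0^1u^{-2\beta}E[\zeta_u^2]\,\ud u-\theta^2\in(0,\infty).
\]
\item[(ii)] Suppose $\alpha=d/2$. Then $s_n^2/\log n$ and $\Var\,\OO_{N_t}/\log t$ both converge to $V_{d/2}:=|K|\,E[\zeta_0^2]\in(0,\infty)$.
\item[(iii)] Suppose $0<\alpha\le d/2$. Then for all large $n$ and $t$,
\[
\dd\big(\tO_n/s_n,\NN\big)\le CL_n,\qquad
\dd\bigg(\frac{\OO_{N_t}-E\OO_{N_t}}{\sqrt{\Var\,\OO_{N_t}}},\NN\bigg)\le CL_{\lfloor t\rfloor}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{nong}
Suppose $\alpha>d/2$. Then $\tO_n$ converges almost surely to a random variable $Q$, and $\|\tO_n-Q\|_p\le Cn^{1/2-\beta}$ for each $p<\infty$. The limit is neither constant nor Gaussian. It is bounded if $\alpha>d$. Otherwise, for both choices of sign and all large $x$,
\begin{align*}
\exp(-Cx^{d/(d-\alpha)})&\le P(\pm Q>x)\le\exp(-cx^{d/(d-\alpha)})&&(d/2<\alpha<d),\\
\exp(-e^{Cx})&\le P(\pm Q>x)\le\exp(-e^{cx})&&(\alpha=d).
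\end{align*}
\end{theorem}

The tail bounds come from the following estimate, which holds for all exponents. Let $\psi(x):=\min\{x^2,|x|\}$ and $\Lambda_n(\lambda):=\sum_{k\le n}\psi(\lambda k^{-\beta})$.

\begin{theorem}\label{mgf}
Suppose $\alpha>0$. For all $n\ge2d+3$ and all $\lambda\in\R$,
\[
c\Lambda_n(\lambda)\le\log E\exp(\lambda\tO_n)\le C\Lambda_n(\lambda).
\]
\end{theorem}

Our last result concerns the optimality of the rate $L_n$.

\begin{theorem}\label{sharp}
There is a set $\mathcal E\subset(0,d/2]$, depending on $K$ and $f$ and having no accumulation point except possibly $d/3$, such that for $\alpha\in(0,d/2]\setminus\mathcal E$,
\[
\limsup_{n\to\infty}L_n^{-1}\,\dd\big(\tO_n/s_n,\NN\big)>0 .
\]
If in addition $\alpha>d/3$, then the $\liminf$ is positive too. For uniform points on $[0,1]$ we have $1/2\notin\mathcal E$.
\end{theorem}

\rems
(a) For uniform points in the cube, Theorem \ref{clt} proves Conjectures 2.1 and 2.2 of \cite{Wa}. It covers the total Euclidean length ($\alpha=1$) in dimensions $2$, $3$ and $4$. In the plane this length has variance asymptotic to $V_1\log n$, and is within $O((\log n)^{-3/2})$ of normal.

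(b) In our normalization, the rates in \cite{Tr} are $t^{-(1-1/p)}$, for $1<p\le2$ with $p<d/(2\alpha)$, and $1/\log t$ in Wasserstein distance for $\alpha=d/2$.

(c) The critical variance $V_{d/2}$ does not depend on $f$. For $K=[0,1]$ it equals $\frac12-\sqrt2+\pi(1-2^{-1/2})\approx0.005938$; see the Appendix.

(d) The $L^2$ convergence in Theorem \ref{nong} is due to Wade \cite{Wa} in the uniform case. The limit is given by an explicit series in Section \ref{secnong}. For uniform points on $[0,1]$ its law is the one described in Theorem 2.2 of \cite{PW}.

(e) We have not determined whether any exponent is really exceptional in Theorem \ref{sharp}. In particular we prove no lower bound on the rate for $\alpha=d/3$, or for the particular value $\alpha=d/2$ when $d\ge2$.

\medskip
The rest of the paper is arranged as follows. Section \ref{prep} sets up the martingale. Theorems \ref{mgf} and \ref{nong} are proved in Section \ref{secmgf}, Theorem \ref{clt} in Section \ref{secclt}, and Theorem \ref{sharp} in Section \ref{secsharp}. Two technical lemmas are left to the Appendix.

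\section{Preparatory results}\label{prep}

Let $\ell$ be the diameter of $K$, let $B(y,r)$ denote an open ball, and put $\mu_r(y):=\mu(B(y,r))$. By convexity,
\begin{equation}\label{vol}
cr^d\le\mu_r(y)\le Cr^d\qquad(y\in K,\ 0<r\le\ell).
\end{equation}
Set $\rho_k(y):=\min_{j\le k}|y-U_j|$, $\rho_0:=\ell$ and $Z_1:=\ell$, so that $Z_k=\rho_{k-1}(U_k)$ for all $k\ge1$. Let $I_k(y,r):=\1\{\rho_k(y)\ge r\}$, the indicator that $B(y,r)$ contains none of $U_1,\ldots,U_k$. Let $\pi(\ud r):=\alpha r^{\alpha-1}\ud r$ on $(0,\ell)$. Then $\rho_k(y)^\alpha=\int I_k(y,r)\pi(\ud r)$.

Fix $n$, and let $\F_k:=\sigma(U_1,\ldots,U_k)$. Write $w_l(v):=\sum_{j=0}^{l-1}(1-v)^j$, so that $w_l(v)\le\min\{l,1/v\}$ and $w_\infty(v)=1/v$. For $j>k$ we have $E[I_{j-1}(y,r)\mid\F_k]=I_k(y,r)(1-\mu_r(y))^{j-1-k}$. Summing over $j$ gives
\begin{equation}\label{cond}
\ell^\alpha+E[\OO_n\mid\F_k]=\sum_{j\le k}Z_j^\alpha+\iint w_{n-k}(\mu_r(y))\,I_k(y,r)\,\mu(\ud y)\pi(\ud r).
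\end{equation}
Define the signed measures $\nu_{x,r}$, which depend also on $n-k$, and the functions $\xi_k$ by
\begin{align}
\nu_{x,r}(\ud y)&:=\delta_x(\ud y)-w_{n-k}(\mu_r(y))\1\{|x-y|<r\}\,\mu(\ud y),\nonumber\\
\xi_k(x)&:=\iint I_{k-1}(y,r)\,\nu_{x,r}(\ud y)\,\pi(\ud r).\label{xi}
\end{align}
Since $I_k(y,r)=I_{k-1}(y,r)(1-\1\{|U_k-y|<r\})$, the right side of (\ref{cond}) is $\xi_k(U_k)$ plus an $\F_{k-1}$-measurable term. Hence the martingale $M_k:=E[\tO_n\mid\F_k]$ has differences
\begin{equation}\label{diff}
D_k=\xi_k(U_k)-\int\xi_k\,\ud\mu .
\end{equation}
For $n=\infty$ we take (\ref{xi}) and (\ref{diff}) as definitions, and put $M_k:=D_1+\cdots+D_k$. We display $n$ as a superscript when necessary. By (\ref{vol}) and Fubini's theorem,
\begin{equation}\label{mass}
|\nu_{x,r}|(K)\le C,\qquad\int|\nu_{x,r}|\,\mu(\ud x)\le2\mu,\qquad\int\nu_{x,r}\,\mu(\ud x)=(1-\mu_r)^{n-k}\mu .
\end{equation}
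We write $\sd$ for standard deviation, and set
\[
S_k:=E[D_k^2\mid\F_{k-1}],\qquad\sigma_k^2:=ES_k,\qquad\tau_k^2:=\sum_{j=k+1}^n\sigma_j^2,\qquad b_k^2:=\sum_{j\le k}j^{-2\beta}.
\]

We use the Efron--Stein inequality (\cite{BLM}, Theorem 3.1) in two forms. For a square-integrable function $X$ of independent variables, $\Var X\le\sum_jE|X-X^j|^2$ whenever each $X^j$ does not depend on the $j$th variable. If instead $X^j$ is obtained by resampling the $j$th variable, the same bound holds with a factor $1/2$. We also use Burkholder's inequality in the form $\|\sum X_k\|_p^2\le C\sum\|X_k\|_p^2$, for martingale differences $X_k$ and $p\ge2$.

\begin{lemma}\label{basic}
Let $\alpha>0$ and $p\ge2$. The following hold uniformly in $k\le n\le\infty$.
\begin{itemize}
\item[(i)] $\sup_x\|\xi_k(x)\|_p\le Ck^{-\beta}$, $\|D_k\|_p\le Ck^{-\beta}$ and $\|M_k\|_p\le Cb_k$.
\item[(ii)] $S_k\le CE[Z_k^{2\alpha}\mid\F_{k-1}]$.
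\item[(iii)] $\sd(\int\xi_k\,\ud\mu)\le Ck^{-\beta-1/2}$ and $\sd(S_k)\le Ck^{-2\beta-1/2}$.
\end{itemize}
\end{lemma}

\proof
(i) By (\ref{vol}), $\|I_{k-1}(y,r)\|_p\le Ce^{-ckr^d}$. Minkowski's inequality and (\ref{mass}) give $\|\xi_k(x)\|_p\le C\int e^{-ckr^d}\pi(\ud r)\le Ck^{-\beta}$. The other bounds follow from (\ref{diff}) and Burkholder's inequality.

(ii) Let $g(x,r):=\int I_{k-1}(y,r)\nu_{x,r}(\ud y)$. By (\ref{mass}), $|g|\le C$ and $\int|g(x,r)|\mu(\ud x)\le2\mu(\rho_{k-1}\ge r)$. Hence
\[
S_k\le2\iint_{s<r}\int|g(x,r)g(x,s)|\,\mu(\ud x)\pi(\ud s)\pi(\ud r)\le C\int r^\alpha\mu(\rho_{k-1}\ge r)\,\pi(\ud r),
\]
and the last integral is $\frac12\int\rho_{k-1}^{2\alpha}\ud\mu$.

(iii) For $j<k$, let $I^j$, $\xi^j$, $S^j$ be $I_{k-1}$, $\xi_k$, $S_k$ computed with the point $U_j$ deleted, and let $h:=\xi_k-\xi^j$. Condition on $U_j=z$. We have $I^j(y,r)-I_{k-1}(y,r)=I^j(y,r)\1\{|y-z|<r\}$, and $\nu_{x,r}$ is carried by $B(x,r)$. Therefore
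\[
\|h(x)\|_{10}\le C\int_{|x-z|/2}^\infty e^{-ckr^d}r^{\alpha-1}\ud r\le Ck^{-\beta}\phi(k|x-z|^d),\qquad\phi(u):=u^{-2/5}e^{-cu}.
\]
(The factor $u^{-2/5}$ is needed only in Section \ref{secsharp}.) Both $\phi(k|x-z|^d)$ and its square have $\mu$-integral at most $C/k$. In particular $\|\int h\,\ud\mu\|_2\le Ck^{-1-\beta}$. Now $S_k$ is the variance of $\xi_k$ under $\mu$, so $S_k-S^j=2\Cov_\mu(h,\xi^j)+\Var_\mu(h)$. By the inequalities of Minkowski and H\"older,
\begin{equation}\label{es}
\|S_k-S^j\|_2\le Ck^{-1-\beta}\big(k^{-\beta}+\sup_x\|\xi^j(x)\|_{5/2}\big).
\end{equation}
The bound in (i) holds also for $\xi^j$, so the Efron--Stein inequality gives both claims.
\qed

We also need a deterministic packing bound, of the kind used by Steele \cite{St}.

\begin{lemma}\label{pack}
For any sequence of points of $K$, the $j$th largest of the lengths $Z_k$ is at most $Cj^{-1/d}$.
\end{lemma}

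\proof
The points $U_k$ with $Z_k\ge r$ are at mutual distances at least $r$, so the balls $B(U_k,r/2)$ are disjoint. By (\ref{vol}) there are at most $Cr^{-d}$ of them.
\qed

\section{Proof of Theorems \ref{mgf} and \ref{nong}}\label{secmgf}

\subsection{Exchanging arrival times}

From now on, $A:=2d+3$.

\begin{lemma}\label{swap}
Let $\alpha>0$, $m\ge1$ and $Am\le n<\infty$. Then for all $\lambda\in\R$, almost surely,
\[
E\big[e^{\lambda(M_{Am}-M_m)}\mid\F_m\big]\ge\exp\big(cm\,\psi(\lambda m^{-\beta})\big).
\]
\end{lemma}

\proof
Choose $2m$ disjoint open balls in $K$, of radius $h=cm^{-1/d}$ and each of $\mu$-measure at most $1/(2Am)$. At least $m$ of them contain none of $U_1,\ldots,U_m$. Take one such ball and rescale it to be $B(0,1)$. With $e_i$ the coordinate vectors, mark $2d$ {\em outer} sites $\pm e_i/(2\sqrt d)$ and two {\em inner} sites $0$ and $e_1/(8d)$. Call the ball {\em good} if it contains exactly $2d+2$ of the points $U_{m+1},\ldots,U_{Am}$, one within distance $1/(100d)$ of each site, and the two inner points arrive after all the outer ones. Given $\F_m$, this has probability at least
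\[
\binom{(2d+2)m}{2d+2}(c/m)^{2d+2}\Big(1-\frac1{2Am}\Big)^{Am}\ge c .
\]

Now exchange the arrival times of the two inner points of a good ball. If $|y|\ge1$, then for some outer site $z$,
\[
|y-z|^2\le|y|^2-\frac{|y|}d+\frac1{4d}\le\Big(|y|-\frac1{4d}\Big)^2 .
\]
Both inner sites are at distance at least $|y|-1/(8d)$ from $y$. So $y$ is closer to an outer point than to either inner point. Hence the exchange alters no edge length except those of the two inner points. The later of these is joined to the earlier, in either order. The earlier is joined to an outer point, and the two possible lengths of this edge differ by at least $1/(8d)-4/(100d)$. On the original scale, the exchange therefore alters $\OO_{Am}$ by an amount $\pm\delta_B$, where $\delta_B\ge cm^{-\beta}$ depends only on the positions of the points in the ball $B$.

These exchanges preserve the law of the sequence given $\F_m$, the family of good balls, and the set $\{U_1,\ldots,U_{Am}\}$. By (\ref{cond}), $M_{Am}-\OO_{Am}$ depends only on this set. So, given the sequence up to such exchanges, $M_{Am}-M_m=X+\frac12\sum_B\pm\delta_B$, where $X$ is fixed, the sum is over good balls, and the signs are independent and fair. Also $E[X\mid\F_m]=0$. By Jensen's inequality,
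\[
E\Big[e^{\lambda X}\prod_B\cosh(\lambda\delta_B/2)\Bigm|\F_m\Big]\ge\exp E\Big[\sum_B\log\cosh(\lambda\delta_B/2)\Bigm|\F_m\Big].
\]
Since $\log\cosh\asymp\psi$, the lemma follows.
\qed

Letting $\lambda\to0$ gives $E(M_{Am}-M_m)^2\ge cm^{1-2\beta}$. Summing over $m=k,Ak,A^2k,\ldots$ and using Lemma \ref{basic}(i), we obtain
\begin{equation}\label{tau}
\tau_k^2\asymp\sum_{j=k}^nj^{-2\beta}\quad(1\le k\le n/A),\qquad s_n\asymp b_n\quad(n\ge A).
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{mgf}.}
For the lower bound, let $J:=\lfloor\log_An\rfloor\ge1$. Apply Lemma \ref{swap} with $m=A^j$ for $j=J-1,\ldots,0$, and use Jensen's inequality for the remaining increments. This gives
\[
\log Ee^{\lambda\tO_n}\ge c\sum_{j=0}^{J-1}A^j\psi(\lambda A^{-j\beta})\ge c\Lambda_n(\lambda).
\]

For the upper bound, Lemma \ref{pack} shows that $\sum_{k\le n}\psi(\lambda Z_k^\alpha)\le C\Lambda_n(\lambda)$ always. Let $\lambda\ne0$ and $\varepsilon\in(0,1]$, and define $r_0$ by $|\lambda|r_0^\alpha=\varepsilon$. Write $\OO_n=\OO'+\OO''$, where $\OO':=\sum_{k=2}^n\min\{Z_k,r_0\}^\alpha$. Then
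\[
0\le|\lambda|\OO''\le\varepsilon^{-1}\sum_{k\le n}\psi(\lambda Z_k^\alpha)\le C\varepsilon^{-1}\Lambda_n(\lambda).
\]
The martingale differences $D_k'$ of $\OO'$ are given by (\ref{xi}) and (\ref{diff}) with $\pi$ restricted to $(0,r_0)$. Put $Y_k:=\lambda^2\min\{Z_k,r_0\}^{2\alpha}$, so that $Y_k\le\varepsilon^2$ and $Y_k\le\psi(\lambda Z_k^\alpha)$. By (\ref{mass}) and the proof of Lemma \ref{basic}(ii), there is $C_0$, independent of $r_0$, such that
\[
|\lambda D_k'|\le C_0\varepsilon,\qquad E[(\lambda D_k')^2\mid\F_{k-1}]\le C_0E[Y_k\mid\F_{k-1}].
\]
Fix $\varepsilon$ so that $C_0\varepsilon\le1$ and $16C_0\varepsilon^2\le1$. Then $X_k:=\lambda D_k'-4C_0Y_k\le1$, and so
\[
e^{X_k}\le1+X_k+X_k^2\le1+\lambda D_k'+2(\lambda D_k')^2-2C_0Y_k .
\]
Hence $E[e^{X_k}\mid\F_{k-1}]\le1$, and $E\exp(\sum X_k)\le1$. As $\sum Y_k\le C\Lambda_n(\lambda)$, we obtain $Ee^{\lambda(\OO'-E\OO')}\le e^{C\Lambda_n(\lambda)}$. Together with the bound on $\OO''$, this completes the proof.
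\qed

\subsection{Limit theory when $\alpha>d/2$}\label{secnong}

\noindent\textbf{Proof of Theorem \ref{nong}.}
As $\beta>1/2$, Lemma \ref{basic}(i) and Burkholder's inequality show that the series
\[
Q:=\sum_{k=1}^\infty D_k^{(\infty)}
\]
converges in each $L^p$, with $\|Q-M_n^{(\infty)}\|_p\le Cn^{1/2-\beta}$. Since $w_\infty(v)-w_{n-k}(v)=(1-v)^{n-k}/v$, the proof of Lemma \ref{basic}(i) also gives
\begin{equation}\label{ninf}
\|D_k^{(n)}-D_k^{(\infty)}\|_p\le C\int e^{-c(n-k)r^d}e^{-ckr^d}\pi(\ud r)\le Cn^{-\beta}\qquad(k\le n),
\end{equation}
and this holds for any $\alpha>0$. So $\|\tO_n-Q\|_p\le Cn^{1/2-\beta}$. Taking $p$ large, we get almost sure convergence from the Borel--Cantelli lemma.

By Theorem \ref{mgf} the variables $e^{\lambda\tO_n}$ are bounded in $L^2$. Hence $\log Ee^{\lambda Q}\asymp\Lambda_\infty(\lambda)$. For $|\lambda|\ge2$, the order of $\Lambda_\infty(\lambda)$ is $|\lambda|^{1/\beta}$ if $\beta<1$, $|\lambda|\log|\lambda|$ if $\beta=1$, and $|\lambda|$ if $\beta>1$. In each case it is positive and $o(\lambda^2)$, so $Q$ is neither constant nor Gaussian. If $\beta>1$ then $Q$ is bounded, by Lemma \ref{pack}.

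For $\lambda>0$, the inequalities of Markov and Paley--Zygmund, applied to $e^{\pm\lambda Q}$, give
\[
P(\pm Q>x)\le e^{C\Lambda_\infty(\lambda)-\lambda x},\qquad
P\big(\pm\lambda Q\ge c\Lambda_\infty(\lambda)-\log2\big)\ge\tfrac14e^{-C\Lambda_\infty(2\lambda)}.
\]
Take $\lambda=ax^{\beta/(1-\beta)}$ if $\beta<1$, and $\lambda=e^{ax}$ if $\beta=1$. A small constant $a$ in the first inequality gives the upper tail bounds, and a large constant $a$ in the second gives the lower ones.
\qed

\section{Limit theory when $\alpha\le d/2$}\label{secclt}

In this section $0<\alpha\le d/2$ and $n\ge A$.

\subsection{The variance}

Let $e_n:=EZ_n^\alpha=\iint(1-\mu_r(y))^{n-1}\mu(\ud y)\pi(\ud r)$. By (\ref{vol}),
\begin{equation}\label{en}
e_n\le Cn^{-\beta},\qquad0\le e_n-e_{n+1}\le Cn^{-1-\beta}.
\end{equation}

\begin{proposition}\label{var}
We have $n^\beta e_n\to\theta$. The assertions about $s_n^2$ in Theorem \ref{clt}(i) and (ii) hold.
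\end{proposition}

\proof
By (\ref{mass}), $E\int\xi_k\ud\mu=e_n$. So by Lemma \ref{basic}(iii),
\begin{equation}\label{sig}
\sigma_k^2=\int E[\xi_k(x)^2]\,\mu(\ud x)-e_n^2+O(k^{-1-2\beta}).
\end{equation}
By (\ref{xi}),
\[
E[\xi_k(x)^2]=\iint\pi(\ud r)\pi(\ud s)\iint\big(1-\mu(B(y,r)\cup B(y',s))\big)^{k-1}\nu_{x,r}(\ud y)\nu_{x,s}(\ud y').
\]
Let $k\to\infty$ with $k/n\to u\in[0,1)$. Let $x$ be a Lebesgue point of $f$ in the interior of $K$, and magnify space about $x$ by the factor $(kf(x))^{1/d}$. Then $k\mu$ converges to Lebesgue measure in total variation on bounded sets. Consequently, for fixed rescaled radii $r,s$, the void probability above converges to that of the unit Poisson process, and $\nu_{x,r}$ converges in total variation to
\[
\delta_0(\ud y)-\frac{1-e^{-(u^{-1}-1)v_dr^d}}{v_dr^d}\1\{|y|<r\}\,\ud y .
\]
The inner double integral is bounded by $Ce^{-c\max\{r,s\}^d}$. By dominated convergence and (\ref{zeta}), $(kf(x))^{2\beta}E[\xi_k(x)^2]\to E[\zeta_u^2]$. The same scaling gives $n^\beta e_n\to\theta$. Integrating over $x$ in (\ref{sig}), with Lemma \ref{basic}(i) for domination, we find
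\[
k^{2\beta}\sigma_k^2\to E[\zeta_u^2]\int_Kf^{1-2\beta}-u^{2\beta}\theta^2 .
\]

If $\beta<1/2$, then $n^{2\beta-1}s_n^2=\int_0^1n^{2\beta}\sigma_{\lceil un\rceil}^2\ud u\to V_\alpha$, the integrand being at most $Cu^{-2\beta}$. If $\beta=1/2$, then $k\sigma_k^2$ is bounded, and tends to $V_{d/2}$ uniformly in the range $\log n\le k\le n/\log n$. Hence $s_n^2/\log n\to V_{d/2}$. Both limits are positive and finite by (\ref{tau}).
\qed

\subsection{The late arrivals}\label{seclate}

Set $m:=\lfloor n/A\rfloor$ and $\tau:=\tau_m$, so that $\tau\asymp n^{1/2-\beta}$ by (\ref{tau}). Let $W:=(M_n-M_m)/\tau$. We write $E_m$ and $\Var_m$ for expectation and variance given $\F_m$.

Take an independent copy $(U_i')$ of $(U_i)$. For $m<i\le n$, let $W^i$ be $W$ computed with $U_i'$ in place of $U_i$, and put
\[
\Delta_i:=\tau(W-W^i),\qquad\bar\Delta_i:=\xi_i(U_i)-\xi_i(U_i').
\]
The next lemma expresses the fact that, given $\F_m$, the later points interact only locally. Its proof is in the Appendix.

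\begin{lemma}\label{local}
For each $p$ we have $\|\Delta_i\|_p+\|\bar\Delta_i\|_p\le Cn^{-\beta}$. If $Y_i=\bar\Delta_i\Delta_i$ for all $i$, or $Y_i=|\bar\Delta_i|\Delta_i$ for all $i$, then $E\,\Var_m(\sum_{i=m+1}^nY_i)\le Cn^{1-4\beta}$.
\end{lemma}

\begin{proposition}\label{late}
$E\sup_h|E_mh(W)-Eh(\NN)|\le Cn^{-1/2}$, the supremum being over test functions.
\end{proposition}

\proof
Let $g$ be Lipschitz. By (\ref{diff}), $E_m[D_ig(W)]=E_m[\bar\Delta_ig(W)]$. Exchanging $U_i$ and $U_i'$ exchanges $W$ and $W^i$, and reverses the signs of $\bar\Delta_i$ and $\Delta_i$. Hence
\begin{equation}\label{ibp}
E_m[Wg(W)]=\frac1{2\tau}\sum_iE_m\big[\bar\Delta_i(g(W)-g(W^i))\big].
\end{equation}
Put $T:=\frac12\tau^{-2}\sum_i\bar\Delta_i\Delta_i$ and $T^*:=\tau^{-2}\sum_i|\bar\Delta_i|\Delta_i$. By the same symmetry, $E_mT^*=0$. Taking $g(w)=w$ in (\ref{ibp}) gives $E_mT=\tau^{-2}\sum_{k>m}E_mS_k$. So $ET=1$, and $\sd(E_mT)\le Cn^{-1/2}$ by Lemma \ref{basic}(iii). With Lemma \ref{local}, this yields
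\begin{equation}\label{T}
E|T-1|+E|T^*|\le Cn^{-1/2}.
\end{equation}

Let $g$ be the standard solution of Stein's equation $g'(w)-wg(w)=h(w)-Eh(\NN)$. By Lemmas 2.3 and 2.4 of \cite{CGS}, $|g'|\le1$. Moreover $|g''|\le2$ if $h$ is $1$-Lipschitz, while if $h$ is an indicator $\1_{(-\infty,z]}$ then $wg(w)$ is increasing and bounded in modulus by $1$. By (\ref{ibp}),
\[
E_mh(W)-Eh(\NN)=E_m[g'(W)(1-T)]+\frac1{2\tau}\sum_iE_m\Big[\bar\Delta_i\int_{W^i}^W(g'(W)-g'(u))\,\ud u\Big].
\]
The first term on the right is at most $E_m|T-1|$ in modulus. If $h$ is Lipschitz, the second is at most $\frac12\tau^{-3}\sum_iE_m[|\bar\Delta_i|\Delta_i^2]$, whose mean is $O(n^{-1/2})$.

If $h$ is an indicator, we argue as in \cite{SZ}. The function $H(w):=wg(w)-h(w)$ is increasing, with $|H|\le2$ and $|g'(w)-g'(u)|\le|H(w)-H(u)|$. So the second term is at most
\[
\frac1{2\tau^2}\sum_iE_m\big[|\bar\Delta_i|\Delta_i(H(W)-H(W^i))\big]=E_m[T^*H(W)]\le2E_m|T^*|,
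\]
where the equality again uses the symmetry. These bounds do not depend on $h$, so (\ref{T}) completes the proof.
\qed

\subsection{The early arrivals}

\begin{lemma}\label{lind}
Suppose $g\in C^3(\R)$ satisfies $|g'''(w)|\le\Theta(1+|w|/s_n)$. Then for $1\le k\le n$,
\[
|Eg(M_k)-Eg(M_{k-1}+\sigma_k\NN)|\le C\Theta\,b_kk^{-2\beta-1/2}.
\]
\end{lemma}

\proof
Expand both terms to second order about $M_{k-1}$. By Lemma \ref{basic}(i) and (\ref{tau}), the remainders have mean $O(\Theta k^{-3\beta})$, and $k^{-3\beta}\le b_kk^{-2\beta-1/2}$. The first-order terms have mean zero. As $ES_k=\sigma_k^2$, the second-order terms contribute
\[
\tfrac12E\big[(g''(M_{k-1})-g''(0))(S_k-\sigma_k^2)\big].
\]
The first factor has $L^2$ norm at most $C\Theta b_k$. Now use the Cauchy--Schwarz inequality and Lemma \ref{basic}(iii).
\qed

Given a function $h$, define $g_k(w):=Eh((w+\tau_k\NN)/s_n)$. Then $g_0(0)=Eh(\NN)$ and $g_{k-1}(w)=Eg_k(w+\sigma_k\NN)$. So for $l\le n$,
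\begin{equation}\label{tele}
Eg_l(M_l)-Eh(\NN)=\sum_{k=1}^l\big(Eg_k(M_k)-Eg_k(M_{k-1}+\sigma_k\NN)\big).
\end{equation}

\subsection{Proof of Theorem \ref{clt}}

We begin with a fixed number of points. Let $h$ be a test function. Since $\tau\le s_n$, the map $w\mapsto h((M_m+\tau w)/s_n)$ is also a test function, given $\F_m$. By Proposition \ref{late},
\[
|Eh(\tO_n/s_n)-Eg_m(M_m)|\le Cn^{-1/2}\le CL_n .
\]
Differentiating the Gaussian density shows that $|g_k'''|\le C\tau_k^{-3}$ for $k\le m$. By (\ref{tele}) and Lemma \ref{lind},
\[
|Eg_m(M_m)-Eh(\NN)|\le C\sum_{k\le m}\tau_k^{-3}b_kk^{-2\beta-1/2}.
\]
If $\beta<1/2$, then $\tau_k\asymp s_n$ by (\ref{tau}) and $b_k\asymp k^{1/2-\beta}$, so the sum is $O(L_n)$. If $\beta=1/2$, then $\tau_k^2\ge c\log(n/k)\ge c\log n/\log(k+1)$. The sum is then at most
\[
C(\log n)^{-3/2}\sum_{k\ge1}k^{-3/2}\log^2(k+1)=O(L_n).
\]
With Proposition \ref{var}, this proves the theorem for $\OO_n$.

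Now write $N=N_t$, $n=\lfloor t\rfloor$ and $a_j:=E\OO_j$. The event $|N-n|>n/2$ has exponentially small probability, and $\OO_N\le CN$, so this event contributes negligibly to all the estimates below. Lemma \ref{basic}(iii), with both indices equal to $j+1$, gives $\sd(\int\rho_j^\alpha\ud\mu)\le Cj^{-\beta-1/2}$. Hence for $j\ge A$,
\[
|s_{j+1}^2-s_j^2|=\Big|\Var\,Z_{j+1}^\alpha+2\Cov\Big(\OO_j,\int\rho_j^\alpha\ud\mu\Big)\Big|\le Cj^{-2\beta}+Cs_jj^{-\beta-1/2}\le Cs_j^2/j .
\]
By this and (\ref{en}), on the event $|N-n|\le n/2$,
\[
\Big|\frac{s_N}{s_n}-1\Big|\le C\frac{|N-n|}n,\qquad|a_N-a_n-(N-t)e_n|\le Cn^{-\beta}\Big(1+\frac{(N-n)^2}n\Big).
\]
Put $\hat s^2:=s_n^2+te_n^2$, so that $\hat s\asymp s_n\ge cn^{1/2-\beta}$. It follows that
\begin{equation}\label{pois}
E\OO_N=a_n+O(\hat sn^{-1/2}),\qquad\Var\,\OO_N=Es_N^2+\Var\,a_N=\hat s^2(1+O(n^{-1/2})).
\end{equation}
This and Proposition \ref{var} give the Poisson variance limits. Finally, compare successive terms of the list
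\[
\frac{\OO_N-a_n}{\hat s},\qquad\frac{a_N-a_n+s_N\NN}{\hat s},\qquad\frac{(N-t)e_n+s_n\NN}{\hat s},\qquad\NN .
\]
The first distance is $O(L_n)$, by conditioning on $N$ and using the result just proved. The second is $O(n^{-1/2})$, by conditioning on $N$ and comparing two normal laws. The third is $O(n^{-1/2})$, by the classical Berry--Esseen bound for $N$, which holds in both distances. By (\ref{pois}), passing to the exact centring and scaling costs a further $O(n^{-1/2})$.
\qed

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

We first show that the third moment bounds the rate from below. We then show that the third moment rarely degenerates, by treating $\alpha$ as a complex variable.

\begin{lemma}\label{crit}
Let $0<\alpha\le d/2$. If $\dd(\tO_n/s_n,\NN)=o(L_n)$ along a subsequence, then $E\tO_n^3=o(\sum_{k\le n}k^{-3\beta})$ along that subsequence.
\end{lemma}

\proof
Let $\chi$ be smooth and compactly supported, with $\chi=1$ on $[-1,1]$. For $R\ge1$ write $w^3=w^3\chi(w/R)+h(w)$. Then $h'''$ is bounded uniformly in $R$ and vanishes on $[-R,R]$, so $|h'''(w)|\le C|w|/R$. For this $h$, each $g_k$ satisfies the hypothesis of Lemma \ref{lind} with $\Theta=CR^{-1}s_n^{-3}$. So (\ref{tele}), with $l=n$, gives $|Eh(\tO_n/s_n)-Eh(\NN)|\le CL_n/R$. The function $w^3\chi(w/R)$ has a bounded, integrable derivative. Hence for some $C_R<\infty$,
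\[
s_n^{-3}|E\tO_n^3|\le C_R\,\dd(\tO_n/s_n,\NN)+CL_n/R .
\]
Divide by $L_n$, and let $n\to\infty$ and then $R\to\infty$.
\qed

Expanding $(M_{k-1}+D_k)^3$ gives
\begin{equation}\label{third}
E\tO_n^3=\sum_{k=1}^n\big(ED_k^3+3E[M_{k-1}(S_k-ES_k)]\big).
\end{equation}
This identity, with no complex conjugates, also holds for complex $\alpha$ with $\Re\beta>-1/3$. Its left side is holomorphic there, since $P(Z_k<r)\le Ckr^d$. We shall use Vitali's theorem: a locally bounded sequence of holomorphic functions on a domain, which converges on a set with an accumulation point in the domain, converges locally uniformly.

\begin{proposition}\label{kappa}
For $\alpha>d/3$, $E\tO_n^3$ converges to a limit $\kappa(\alpha)$. The function $\kappa$ is real-analytic on $(d/3,\infty)$ and is not identically zero.
\end{proposition}

\proof
For $\Re\alpha>0$ we have $|\pi|(\ud r)=|\alpha|r^{\Re\alpha-1}\ud r$. So the proofs of Lemma \ref{basic}(i), (iii) and of (\ref{ninf}) apply with $\Re\beta$ in place of $\beta$, locally uniformly in $\alpha$. The $k$th term of (\ref{third}) is then at most $Cb_kk^{-2\Re\beta-1/2}$ in modulus, which is summable, locally uniformly, on $\Re\beta>1/3$. Each term converges as $n\to\infty$, by (\ref{ninf}). Hence $\kappa$ exists and is holomorphic on this half-plane.

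Now scale so that $\ell=1$, and let $\alpha>2d$ be real. Then $Q=X-EX$, where $X:=\sum_{k\ge2}Z_k^\alpha$. Let $Z^*:=\max_{k\ge2}Z_k$. By Lemma \ref{pack}, $Z^*<1$ almost surely, and $(Z^*)^\alpha\le X\le C(Z^*)^{\alpha-2d}$ with $C$ independent of $\alpha$. For $\varepsilon\in(0,1)$, we have by H\"older's inequality
\[
EX\le C(1-\varepsilon)^{\alpha-2d}+P(Z^*>1-\varepsilon)^{2/3}\|X\|_3 .
\]
Also $\|X\|_3\ge(1-\varepsilon/2)^\alpha P(Z_2>1-\varepsilon/2)^{1/3}$, and this probability is positive. Letting $\alpha\to\infty$ and then $\varepsilon\to0$ shows that $EX/\|X\|_3\to0$. So for large $\alpha$,
\[
\kappa(\alpha)=E(X-EX)^3\ge\|X\|_3^3-3\|X\|_3^2\,EX>0 .
\]
Thus $\kappa$ is not identically zero.
\qed

\begin{proposition}\label{strip}
The functions $F_n(\alpha):=n^{3\beta-1}E\tO_n^3$ are locally bounded on the strip $|\Re\beta|<1/3$. For real $\beta>-1/3$ close enough to $-1/3$, $\liminf_nF_n(\alpha)>0$.
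\end{proposition}

\proof
Let $r_1:=\ell n^{-1/d}$. For all complex $\alpha$ and $0<z\le\ell$,
\[
z^\alpha-r_1^\alpha=\int(\1\{z\ge r\}-\1\{r<r_1\})\,\pi(\ud r).
\]
So (\ref{diff}) remains valid in the strip if we redefine $\xi_k(x):=\int g(x,r)\pi(\ud r)$, where
\[
g(x,r):=\int I_{k-1}(y,r)\nu_{x,r}(\ud y)-\1\{r<r_1\}.
\]
For $r<r_1$, the bound $w_{n-k}\le n$ gives $|g(x,r)|\le1-I_{k-1}(x,r)+Cnr^d$, so $\|g(x,r)\|_p\le C(nr^d)^{1/p}$. For $r\ge r_1$ we have $\|g(x,r)\|_p\le Ce^{-ckr^d}$, as before. Fix $a\in(0,1/3)$. Integrating over $r$, we get
\begin{equation}\label{neg}
\sup_x\|n^\beta\xi_k(x)\|_p\le C(n/k)^a,\quad\text{uniformly on compact subsets of }\{-1/p<\Re\beta\le a\}.
\end{equation}
The same holds with a point deleted. The function $h$ in the proof of Lemma \ref{basic}(iii) is unaffected by the redefinition. The bound on it there holds for $\Re\beta\ge-1/3$, with $\Re\beta$ in place of $\beta$, and hence so does (\ref{es}). With $p=5/2$ in (\ref{neg}), we deduce that
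\[
\sd(n^{2\beta}S_k)\le Ck^{-1/2}(n/k)^{2a},\qquad\|n^\beta M_{k-1}\|_2\le Ck^{1/2}(n/k)^a .
\]
Since $\sum_{k\le n}(n/k)^{3a}\le Cn$, (\ref{third}) gives
\begin{equation}\label{Fn}
F_n(\alpha)=n^{-1}\sum_{k\le n}E(n^\beta D_k)^3+O(1),
\end{equation}
uniformly on bounded subsets of $\{-1/3<\Re\beta\le a\}$. Local boundedness follows from this and (\ref{neg}) with $p=3$.

Now let $-1/3<\beta<-1/4$; the constants below are uniform on this interval. We have
\[
|\xi_k(x)-\rho_{k-1}(x)^\alpha|\le r_1^\alpha+C\int\min\{1,nr^d\}\,|\pi|(\ud r)\le Cn^{-\beta}.
\]
Also $\int\rho_{k-1}^\alpha\ud\mu\le Cn^{-\beta}$, because $\mu(\rho_{k-1}<r)\le Cnr^d$. Hence $|n^\beta D_k-n^\beta Z_k^\alpha|\le C$, and
\[
E(n^\beta D_k)^3\ge\tfrac12E(nZ_k^d)^{3\beta}-C .
\]
For $k>n/2\ge1$ and $r\le r_1$ we have $P(Z_k<r)\ge cnr^d$, so $E(nZ_k^d)^{3\beta}\ge c/(1+3\beta)$. By (\ref{Fn}), $F_n(\alpha)\ge c/(1+3\beta)-C$, which is positive for $\beta$ near $-1/3$.
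\qed

The proof of the next lemma is in the Appendix.

\begin{lemma}\label{one}
For uniform points on $[0,1]$, $\kappa(1/2)>0$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{sharp}.}
Let $\mathcal E$ consist of $d/3$, the zeros of $\kappa$ in $(d/3,d/2]$, and those $\alpha\in(0,d/3)$ for which $F_n(\alpha)\to0$. By Proposition \ref{kappa}, $\mathcal E$ has no accumulation point in $(d/3,d/2]$. If it had one in $[0,d/3)$, Vitali's theorem would give $F_n\to0$ on the whole strip, contradicting Proposition \ref{strip}. The theorem now follows from Lemmas \ref{crit} and \ref{one}.
\qed

\section*{Appendix: technical lemmas}

\noindent\textbf{Proof of Lemma \ref{local}.}
Write $\rho=\rho_m$. For $x,x'\in K$, write $x\sim x'$ if there is $y\in K$ with $|x-y|\le\rho(y)$ and $|x'-y|\le\rho(y)$. Put
\[
R(x):=\sup\{\rho(y):y\in K,\ |x-y|\le\rho(y)\}.
\]
These objects are $\F_m$-measurable, and $x\sim x'$ implies $|x-x'|\le2R(x)$.

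Suppose $R(x)>r$, and take $y$ with $\rho(y)>r$ and $|x-y|\le\rho(y)$. The point $y':=x+r(y-x)/\rho(y)$ lies in $K$, and satisfies $|y'-x|\le r$ and $\rho(y')\ge r$. Cover the points of $K$ within distance $r$ of $x$ by at most $C$ balls of radius $r/2$ centred in $K$. One of the centres $z$ has $\rho(z)\ge r/2$. Hence $P(R(x)>r)\le Ce^{-cmr^d}$, and $\|R(x)\|_p\le Cn^{-1/d}$.

For $i>m$ we have $\Delta_i=\eta_i(U_i)-\eta_i(U_i')$, where
\[
\eta_i(x):=\rho_{i-1}(x)^\alpha-\sum_{j=i+1}^n\Big(\min_{l<j,\,l\ne i}|U_j-U_l|^\alpha-|U_j-x|^\alpha\Big)^+
\]
is the cost of inserting $x$ at position $i$. The $j$th summand vanishes unless $|U_j-x|<\rho(U_j)$. In that case it is at most $R(x)^\alpha$, and every $x'\in K$ within distance $\rho(U_j)$ of $U_j$ satisfies $x'\sim x$. Similarly, a pair $(y,r)$ contributes to $\xi_i(x)$ only if $|x-y|<r\le\rho(y)$. Thus, given $\F_m$, both $\eta_i(x)$ and $\xi_i(x)$ are determined by the indices and positions of those $U_j$, $j>m$, $j\ne i$, with $U_j\sim x$. Moreover
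\begin{equation}\label{env}
|\xi_i(x)|\le CR(x)^\alpha,\qquad|\eta_i(x)|\le R(x)^\alpha\big(1+\#\{j:i<j\le n,\ U_j\sim x\}\big).
\end{equation}

Let $X_j:=(U_j,U_j')$, and let $\hat X_j$ be independent copies of these pairs. Each index $j\in(m,n]$ then has four points. Write $i\leftrightarrow j$ if $x\sim x'$ for some point $x$ of $i$ and some point $x'$ of $j$; in particular $i\leftrightarrow i$. Let $n_i:=\#\{j:j\leftrightarrow i\}$. Given $\F_m$ and the four points $x$ of $i$, the variable $n_i-1$ is binomial with mean at most $Cn\sum_xR(x)^d$. So $\|n_i\|_p\le C$ for every $p$. With (\ref{env}), this proves the first claim of the lemma, and shows that $\|Y_i\|_p\le Cn^{-2\beta}$.

Let $Y_i^j$ be $Y_i$ with $X_j$ replaced by $\hat X_j$. Then $Y_i^j=Y_i$ unless $i\leftrightarrow j$. The relation $\leftrightarrow$ is unchanged when $X_j$ and $\hat X_j$ are exchanged. By the Efron--Stein and Cauchy--Schwarz inequalities,
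\[
\Var_m\Big(\sum_iY_i\Big)\le\frac12\sum_jE_m\Big[n_j\sum_{i\leftrightarrow j}(Y_i-Y_i^j)^2\Big]\le2E_m\sum_j\sum_{i\leftrightarrow j}n_jY_i^2 .
\]
Since $2n_jY_i^2\le n^{-4\beta}n_j^2+n^{4\beta}Y_i^4$, the mean of the right side is at most
\[
\sum_iE\big[n^{-4\beta}n_i^3+n^{4\beta}n_iY_i^4\big]\le Cn^{1-4\beta}.
\]
This is the second claim.
\qed

\noindent\textbf{Proof of Lemma \ref{one}.}
Let $U$ be uniform on $(0,1)$ and put $\bar U:=1-U$. For $1/2<\alpha<1$, Theorem 2.2(i) of \cite{PW} states that $Q\eqd G$, where the centred, square-integrable variables $J,H,G$ satisfy
\[
J\eqd U^\alpha J'+\bar U^\alpha J''+B_J,\qquad H\eqd U^\alpha J'+\bar U^\alpha H'+B_H,\qquad G\eqd U^\alpha H'+\bar U^\alpha H''+B_G .
\]
Here primes denote copies independent of each other and of $U$. With $c_\alpha:=2^{-\alpha}/(1-\alpha)$, the centred variables $B_J,B_H,B_G$ are
\begin{gather*}
B_J:=\min\{U,\bar U\}^\alpha-c_\alpha(U^\alpha+\bar U^\alpha-1),\qquad B_H:=(1-c_\alpha)\Big(U^\alpha+\frac{\bar U^\alpha-1}\alpha\Big),\\
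B_G:=\frac{1-c_\alpha}\alpha\Big(U^\alpha+\bar U^\alpha-\frac2{1+\alpha}\Big).
\end{gather*}
By Theorem \ref{nong}, $G$ has a finite third moment. By the conditional Jensen inequality, so has $H$, and hence so has $J$. Put $y_J:=EB_J^2$ and $y_H:=EB_H^2$. Squaring the equations gives
\[
EJ^2=\frac{2\alpha+1}{2\alpha-1}\,y_J,\qquad EH^2-EJ^2=\frac{2\alpha+1}{2\alpha}(y_H-y_J).
\]
Cubing them, and writing $P_\alpha:=U^{2\alpha}+\bar U^{2\alpha}-1$, gives
\begin{align*}
EJ^3&=\frac{2EJ^3}{1+3\alpha}+EB_J^3+3EJ^2\,E[B_JP_\alpha],\\
EH^3&=\frac{EJ^3+EH^3}{1+3\alpha}+EB_H^3+3EJ^2\,E[B_HP_\alpha]+3(EH^2-EJ^2)E[B_H\bar U^{2\alpha}],\\
EG^3&=\frac{2EH^3}{1+3\alpha}+EB_G^3+3EH^2\,E[B_GP_\alpha].
\end{align*}
Let $\alpha\downarrow1/2$. Then $EG^3=\kappa(\alpha)\to\kappa(1/2)$, by Proposition \ref{kappa}. Also $P_\alpha/(2\alpha-1)$ converges boundedly to $P:=U\log U+\bar U\log\bar U$. From here on all quantities are evaluated at $\alpha=1/2$. Writing $t(B):=EB^3+6y_JE[BP]$, we obtain
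\[
\kappa(1/2)=t(B_G)+\tfrac43\big(t(B_H)+6(y_H-y_J)E[B_H\bar U]\big)+\tfrac83\,t(B_J).
\]

With $q:=\sqrt2-1$, elementary integration gives $E[B_H\bar U]=-q/15$ and
\begin{gather*}
y_J=\tfrac14-\tfrac1{\sqrt2}+\tfrac\pi4(2-\sqrt2)\approx0.0029688,\qquad y_H=\tfrac12q^2(\pi-3)\approx0.0121467,\\
EB_J^3=\tfrac{36}5-\tfrac{51}{10}\sqrt2+3\sqrt2\,y_J\approx0.0001064,\qquad EB_H^3=q^3\big(3\pi-\tfrac{47}5\big)\approx0.0017609,\\
EB_G^3=8q^3\big(\pi-\tfrac{424}{135}\big)\approx0.0004843.
\end{gather*}
Both $B_G$ and $P$ are decreasing functions of $\min\{U,\bar U\}$, so $E[B_GP]\ge0$. By symmetry, $E[B_HP]=\frac34E[B_GP]\ge0$. Since $-\log2\le P\le0$, we have $|E[B_JP]|\le\frac12\sqrt{y_J}\log2$. Therefore
\begin{align*}
\kappa(1/2)&\ge EB_G^3+\tfrac43\big(EB_H^3-\tfrac25q(y_H-y_J)\big)+\tfrac83\big(EB_J^3-3y_J^{3/2}\log2\big)\\
&\ge(4.8+3.1-6.2)\times10^{-4}>0 ,
\end{align*}
as required.
\qed

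Finally we verify Remark (c). For $d=1$ and $\alpha=1/2$, evaluating (\ref{zeta}) gives $\zeta_0=\sqrt X\,B_J$. Here $X$ is the length of the gap of the Poisson process containing the origin, and the variable $U$ in $B_J$ is the relative position of the origin in that gap. These are independent and $EX=2$, so $V_{1/2}=2y_J$.

\end{document}
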